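\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\title{Cocharacters and $p$-adic logarithms on commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of the main theorem of Zarhin's paper \cite{Z}. Let $G$ be a commutative algebraic group over a complete subfield $K$ of $\C_p$. The theorem says that, once a value $c$ of $\log p$ is chosen, the Lie logarithm extends to all of $G(K)$ in a unique functorial way. We obtain the extension from one formula. Every $x\in G(K)$ satisfies $mx=u+\lambda(p)$, where $m\ge1$, the point $u$ lies in the domain of the Lie logarithm, and $\lambda$ is a cocharacter. The logarithm of $x$ is then $(\log u+c\,d\lambda(1))/m$, and all its properties can be read off from this.

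In \cite{Z} the extension is built in turn for $\G_m$, split tori, tori, linear groups, connected groups and arbitrary groups. The deep ingredient is Coleman's theorem \cite{C} that the points of an abelian variety modulo an open subgroup form a torsion group. For general $K$, Coleman's proof rests on Raynaud's uniformization \cite{R}. We prove this theorem as well, using the Nullstellensatz, Newton's method and the pigeonhole principle. No integral models, semistable reduction or rigid geometry are needed.

The reduction to linear groups by Chevalley's theorem is taken from \cite{Z}, and for tori the description by cocharacters is the familiar valuation map. Our use of the Nullstellensatz is standard in Weil's theory of heights, and the Newton iteration is a form of Hensel's lemma (compare \cite{E}). Heuer \cite{H} proves Coleman's theorem again within rigid geometry. Colmez \cite{Co} (see also \cite{Br}) gives another construction of $p$-adic abelian integrals. As I recall it, his memoir includes a direct treatment of Coleman's theorem. I have not been able to compare it with Section 2, and I claim no priority for avoiding uniformization as such.

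\section{Local logarithms}

Throughout, $K$ is a complete subfield of $\C_p$ and $G$ is a commutative algebraic $K$-group, possibly disconnected. Groups other than $\G_m$ are written additively.

We take the following fact from Lie theory (\cite{B}, Ch.~III, \S7). There are an open subgroup $U_0\subset G(K)$ and an analytic group isomorphism $\ell$ from $U_0$ onto a ball about $0$ in $\Lie(G)$ whose tangent map is the identity. In particular, the open subgroups form a base of neighborhoods of $0$. Put
$$G(K)_f=\{x\in G(K)\mid n!\,x\to0\}.$$
Equivalently, $x$ has finite order modulo every open subgroup; equivalently again, $mx\in U_0$ for some $m\geq1$. Hence $G(K)_f$ is the smallest open subgroup with torsion-free quotient, in agreement with \cite{Z}. The Lie logarithm is the homomorphism
$$\log_{G(K)}:G(K)_f\to\Lie(G),\qquad x\mapsto \ell(mx)/m .$$

Let $\varphi$ be a $K$-morphism from a Zariski neighborhood of $0$ in $G$ to $\Lie(G)$, with $\varphi(0)=0$ and $d\varphi=\mathrm{id}$ at $0$. Then $\varphi$ agrees with $\ell$ to first order, so
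$$\log_{G(K)}(x)=\lim_{n\to\infty}\varphi(n!\,x)/n!\qquad (x\in G(K)_f).$$

We record three observations.

\begin{enumerate}
\item The two limits above show that $G(K)_f$ and $\log_{G(K)}$ have the usual compatibilities. A homomorphism $h:G\to H$ maps $G(K)_f$ into $H(K)_f$, and $\log_{H(K)}\circ h=dh\circ\log_{G(K)}$. For a complete field $K\subset K'\subset\C_p$ we have $G(K)_f=G(K')_f\cap G(K)$, and the logarithms agree on this group. An isometric automorphism of $K'/K$ preserves $G(K')_f$ and commutes with $\log_{G(K')}$.

\item Since $n!\to 0$ in $K$, we have $\G_a(K)_f=K$.

\item The group $\G_m(K)_f$ consists of the units. Indeed, the residue field is algebraic over $\mathbf F_p$, so each unit has a power $a$ with $|a-1|<1$, and then $a^{p^n}\to1$. Since $|K^*|\subset|p|^{\Q}$, every element of $K^*$ has a positive power in $p^{\mathbf Z}\,\G_m(K)_f$.
\end{enumerate}

\section{Open subgroups of abelian varieties}

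Let $A$ be an abelian variety over $K$. We show that $A(K)_f=A(K)$. By observation (1) we may assume $K=\C_p$. Fix an open subgroup $U\subset A(K)$ and a point $x\in A(K)$. We must show that $x$ has finite order modulo $U$.

The idea is to consider the points of $A$ within $\varepsilon$ of a locally compact field. They fill only finitely many cosets of $U$. Adding $x$ may multiply the distance to that field by a constant, but Newton's method first reduces it to $O(\varepsilon^2)$ without changing the coset.

Embed $A$ in $\mathbf P^r$ with origin $(1:0:\dots:0)$. Give each $K^n$ the maximum norm, and let $B$ be the closed unit ball of $K^{r+1}$. Every polynomial is bounded and Lipschitz on a unit ball. Write $[y]$ for the point with homogeneous coordinates $y$, and put
$$Y_i=\{y\in K^{r+1}\mid y_i=1,\ [y]\in A\},\qquad X=B\cap(Y_0\cup\dots\cup Y_r).$$
The $Y_i$ are smooth closed subvarieties of affine space, and every point of $A(K)$ is $[y]$ for some $y\in X$. The constants implied by $O(\cdot)$ will depend only on $x$ and on the finitely many polynomials chosen in Steps 1 and 2.

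\medskip
{\bf Step 1. Subtraction.} Near each point of $A\times A$, subtraction is given by an $(r+1)$-tuple of bihomogeneous polynomials. As $A\times A$ is irreducible, the same tuple gives it wherever the tuple is non-zero. Choose finitely many such tuples $F_\alpha$ with no common zero on $A\times A$. Thus
$$[F_\alpha(y,z)]=[y]-[z]\qquad\text{whenever } y,z\in X \text{ and } F_\alpha(y,z)\ne0 .$$
By the Nullstellensatz, on each $Y_i\times Y_j$ the constant $1$ is a linear combination of the components of the $F_\alpha$ with polynomial coefficients. These coefficients are bounded on $B\times B$, so there is $b>0$ with
\begin{equation}\label{lower}
\max_\alpha\|F_\alpha(y,z)\|\ge b\qquad(y,z\in X).
\end{equation}

For $y\in X$, it follows that some $F_\alpha(y,y)$ equals $(a,0,\dots,0)$ with $|a|\ge b$. Since $F_\alpha(y',y)=F_\alpha(y,y)+O(\|y'-y\|)$, there is $\eta>0$, independent of $y$, such that
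\begin{equation}\label{coset}
y,y'\in X,\quad \|y'-y\|\le\eta\quad\Longrightarrow\quad [y']-[y]\in U .
\end{equation}

\medskip
{\bf Step 2. Newton's method.} Fix $i$, and let $f=(f_1,\dots,f_k)$ generate the ideal $I$ of $Y_i$ in $R=K[t_0,\dots,t_r]$. Because $Y_i$ is smooth, the surjection of $K$-algebras $R/I^2\to R/I$ has a section. Lifting the images of $t_0,\dots,t_r$ under this section to $R$, we get a polynomial map $N=N_i:K^{r+1}\to K^{r+1}$ with
$$N(t)\equiv t\pmod I,\qquad f(N(t))\equiv0\pmod{I^2}.$$
Hence there is $M\ge1$ such that
$$\|N(z)-z\|\le M\|f(z)\|,\qquad \|f(N(z))\|\le M\|f(z)\|^2\qquad(z\in B).$$

Suppose that $z\in B$ and $\theta=M\|f(z)\|<1$. By induction, the iterates $z_n=N^n(z)$ lie in $B$ and satisfy $\|z_{n+1}-z_n\|\le M\|f(z_n)\|\le\theta^{2^n}$. They therefore converge to a point $y'\in B\cap Y_i\subset X$, and
\begin{equation}\label{newton}
\|y'-z\|\le\theta,\qquad\|y'-N(z)\|\le\theta^2 .
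\end{equation}

\medskip
{\bf Step 3. A finite set of cosets.} Choose $\xi\in X$ with $[\xi]=-x$, and let $0<\varepsilon<\min(1,\eta)$. Since $\overline{\Q}_p$ is dense in $K$, there is a finite extension $L\subset K$ of $\Q_p$ such that all coefficients of the polynomial maps $N_i$ and $F_\alpha(\,\cdot\,,\xi)$ lie within $\varepsilon^2$ of $L$. These maps send each point of $B\cap L^{r+1}$ to within $\varepsilon^2$ of $L^{r+1}$. Put
$$S=\{y\in X\mid \|y-z\|\le\varepsilon\text{ for some }z\in L^{r+1}\},$$
and let $\overline S$ be the image of $S$ in $A(K)/U$. As $B\cap L^{r+1}$ is compact, $S$ is covered by finitely many balls of radius $\varepsilon$. So $\overline S$ is finite by \eqref{coset}, and it contains $0$. We claim that $\overline S+x\subset\overline S$ when $\varepsilon$ is small enough.

Take $y\in S$, say $y\in Y_i$, and $z\in L^{r+1}$ with $\|y-z\|\le\varepsilon$. Then $z\in B$ and $f(z)=O(\varepsilon)$. By \eqref{newton} there is $y'\in X$ with
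$$y'=y+O(\varepsilon),\qquad y'=N_i(z)+O(\varepsilon^2).$$
By \eqref{coset}, the first estimate gives $[y']\equiv[y]\pmod U$. The second puts $y'$ within $O(\varepsilon^2)$ of $B\cap L^{r+1}$.

By \eqref{lower}, some $w=F_\alpha(y',\xi)$ has a coordinate $w_j$ with $|w_j|=\|w\|\ge b$. We have $[w]=[y']+x$ and, by the Lipschitz property, $w=w^*+O(\varepsilon^2)$ for some $w^*\in L^{r+1}$. For small $\varepsilon$ this gives $|w^*_j|=|w_j|$ and
$$\|w/w_j-w^*/w^*_j\|\le\|w-w^*\|/b=O(\varepsilon^2).$$
The implied constants do not depend on $\varepsilon$, $L$ or $y$. So, for small $\varepsilon$, the last bound is at most $\varepsilon$ and $w/w_j\in S$. This point represents $[y]+x$ modulo $U$, which proves the claim.

All positive multiples of $x$ now lie in the finite set $\overline S$ modulo $U$. We have proved the following.

\medskip
{\bf Proposition} (Coleman){\bf .} {\sl For an abelian variety $A$ over any complete subfield $K$ of $\C_p$, the quotient of $A(K)$ by each open subgroup is torsion.}

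\section{Cocharacters and branches of the logarithm}

We return to arbitrary $K$ and $G$, and use two standard structure theorems in characteristic zero \cite{M}. First, a connected algebraic group is an extension of an abelian variety by a connected linear group (Chevalley). Second, a connected commutative linear group becomes isomorphic to $\G_m^r\times\G_a^s$ over a finite Galois extension.

Let $\Lambda(G)=\Hom_K(\G_m,G)$ be the group of cocharacters defined over $K$. Identify $\Lie(\G_m)$ with $K$ by means of $t\,d/dt$. Then $\lambda\mapsto d\lambda(1)$ is a homomorphism $\Lambda(G)\to\Lie(G)$. We study the homomorphism
\begin{equation}\label{sum}
G(K)_f\oplus\Lambda(G)\to G(K),\qquad(u,\lambda)\mapsto u+\lambda(p).
\end{equation}

\medskip
{\bf Step 1. The map \eqref{sum} is injective.} A non-zero $\lambda$ has kernel $\mu_d$ for some $d\ge1$, so $\lambda(t)=\iota(t^d)$ with $\iota:\G_m\to G$ a closed immersion. If $\lambda(p)$ were in $G(K)_f$, then $\iota(p^{d\,n!})$ would tend to $\iota(1)$. Thus $p^{d\,n!}$ would tend to $1$, which is absurd.

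\medskip
{\bf Step 2. Its cokernel is torsion.} Let $x\in G(K)$. We are free to replace $x$ by a positive multiple and to subtract elements of $G(K)_f$. In particular, we may assume that $G$ is connected.

Let $G\to A$ be the abelian quotient in Chevalley's theorem. This map is smooth, so it takes $G(K)_f$ onto an open subgroup of $A(K)$. By the Proposition, a positive multiple of $x$ differs from an element of $G(K)_f$ by a $K$-point of the kernel. So we may assume that $G$ is connected and linear.

Choose a finite Galois extension $K'\subset\C_p$ of $K$, with group $\Gamma$, over which $G$ becomes $\G_m^r\times\G_a^s$. Observations (2) and (3), applied to each coordinate, give $mx=u+\lambda(p)$ with $m\ge1$, $u\in G(K')_f$ and $\lambda$ a cocharacter over $K'$. Summing the conjugates of this equation, we get
$$|\Gamma|\,mx=\sum_{\sigma\in\Gamma}\sigma u+\Big(\sum_{\sigma\in\Gamma}\sigma\lambda\Big)(p).$$
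Both sums are $\Gamma$-invariant. Since $\Gamma$ acts by isometries, the first lies in $G(K)_f$ by observation (1). The second lies in $\Lambda(G)$.

\medskip
{\bf Step 3. The formula.} Fix $c\in K$. By Steps 1 and 2, and because $\Lie(G)$ is a $\Q$-vector space, the homomorphism $(u,\lambda)\mapsto\log_{G(K)}(u)+c\,d\lambda(1)$ extends uniquely along \eqref{sum} to $G(K)$. Call the extension $\log^{(c)}_{G(K)}$. Explicitly,
\begin{equation}\label{formula}
mx=u+\lambda(p)\quad\Longrightarrow\quad
\log^{(c)}_{G(K)}(x)=\frac1m\big(\log_{G(K)}(u)+c\,d\lambda(1)\big).
\end{equation}
This is the map required in \cite{Z}.

\medskip
{\bf Theorem} (Zarhin){\bf .} {\sl Let $K$ be a complete subfield of $\C_p$ and let $c\in K$. As $G$ runs over the commutative algebraic $K$-groups, the maps $\log^{(c)}_{G(K)}:G(K)\to\Lie(G)$ are $K$-analytic homomorphisms satisfying the following.
\begin{enumerate}
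\item[(i)] {\bf (Branch)} For $G=\G_m$, the map is the branch of the $p$-adic logarithm $K^*\to K$ that takes $p$ to $c$.
\item[(ii)] {\bf (Local behavior)} On $G(K)_f$ the map equals $\log_{G(K)}$; so its tangent map is the identity.
\item[(iii)] {\bf (Homomorphisms)} For every homomorphism $h:G\to H$ of commutative algebraic $K$-groups,
$\log^{(c)}_{H(K)}\circ\, h=dh\circ\log^{(c)}_{G(K)}$.
\item[(iv)] {\bf (Products)} $\log^{(c)}_{(G\times H)(K)}=\big(\log^{(c)}_{G(K)},\log^{(c)}_{H(K)}\big)$.
\item[(v)] {\bf (Change of field)} For every complete field $K\subset K'\subset\C_p$, the map
$\log^{(c)}_{G(K')}:G(K')\to\Lie(G)\otimes_KK'$ attached to $G\times_KK'$ restricts to $\log^{(c)}_{G(K)}$ on $G(K)$. It commutes with every automorphism $\sigma$ of $K'/K$ that preserves the absolute value.
\end{enumerate}
No other family of homomorphisms $G(K)\to\Lie(G)$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)}.}

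\medskip
{\bf Proof.} Taking $m=1$ and $\lambda=0$ in \eqref{formula} gives (ii). Analyticity follows, since a homomorphism that is analytic on an open subgroup is analytic everywhere. Taking $G=\G_m$ and $\lambda=\mathrm{id}$ shows that $p$ goes to $c$, which together with (ii) gives (i).

Now write $mx=u+\lambda(p)$. Applying $h$ gives
$$m\,h(x)=h(u)+(h\circ\lambda)(p),$$
so (iii) follows from \eqref{formula} and observation (1). Applying (iii) to the two projections gives (iv).

An equation $mx=u+\lambda(p)$ over $K$ is also such an equation over $K'$, which gives the first part of (v). An equation $mx=u+\lambda(p)$ over $K'$ is carried by $\sigma$ to
$$m\,\sigma x=\sigma u+(\sigma\lambda)(p).$$
As $d(\sigma\lambda)(1)=\sigma(d\lambda(1))$ and $\sigma c=c$, formula \eqref{formula} and observation (1) give the second part.

Finally, consider any family satisfying (i)--(iii). By (ii) it sends $u$ to $\log_{G(K)}(u)$. By (i), and by (iii) applied to $\lambda$, it sends $\lambda(p)$ to $c\,d\lambda(1)$. It is therefore given by \eqref{formula}. \qed

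\medskip
{\bf Remark.} By \eqref{formula}, the difference $\log^{(c+1)}_{G(K)}(x)-\log^{(c)}_{G(K)}(x)$ equals $d\lambda(1)/m$. For an extension of an abelian variety by $\G_m$, this is the period map of \cite{Z}, Section 2. Its rationality and its independence of $c$ are immediate in this form.

\end{document}
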